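\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\lambda}

\begin{document}

\title{The corruption threshold of three-sample voting on expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In three-sample voting, also known as 3-Majority, each vertex repeatedly adopts the majority opinion of three random neighbours. On the complete graph this rule brings almost all vertices to one of two opinions in $O(\log n)$ rounds from any start, even if an adaptive adversary changes about $\sqrt n$ opinions in every round. On sparse graphs, the known guarantees against an adversary require an initial imbalance.

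We determine how much corruption the rule withstands on expanders, with no assumption on the initial opinions. Let $\la$, smaller than an absolute constant, bound the absolute values of the non-trivial eigenvalues of the transition matrix. We show that the worst-case threshold, over all weighted regular $\la$-expanders, is
\[
n^{1/2-\Theta(\la^2/\log(1/\la))}
\]
corruptions per round. Below this threshold, almost all vertices agree within $O(\log n)$ rounds, and the adversary changes the probability that a given opinion wins by only $o(1)$. In particular, a random regular graph of large constant degree $d$ tolerates $n^{1/2-O(1/(d\log d))}$ corruptions per round. The guarantee of fast agreement extends to the median rule with $n$ values. Conversely, $5\sqrt{n\ln n}$ corruptions per round can block agreement on every such expander, and on some weighted expanders polynomially fewer than $\sqrt n$ suffice.
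\end{abstract}

\section{Introduction}

Voting processes are among the simplest ways for a network to reach agreement. A vertex stores only its current opinion, and revises it after looking at a few random neighbours. Such a process needs no identifiers and no initialisation, so it is a natural candidate for a system which must recover from an arbitrary state while faults continue to occur.

This requirement is formalised as \emph{stabilizing almost-consensus} \cite{DGMSS,BCNPT}. The initial opinions are arbitrary. In every round an adversary, who has seen the whole history, changes the opinions of up to $F$ vertices. The process must quickly reach a state in which almost all vertices agree, and must stay there for a long time. We ask how large $F$ can be for \emph{three-sample voting}, in which every vertex takes the majority of three independently sampled neighbours. Earlier work on this rule, and on the related two-sample rule, falls into three groups.

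\begin{itemize}
\item \emph{Complete graphs.} Doerr et al.~\cite{DGMSS} analysed the rule in which a vertex takes the median of its own value and two sampled values. For two opinions they obtained $O(\log n)$ rounds with $F$ of order $\sqrt n$. Three-sample voting with many opinions and an adversary was analysed by Becchetti et al.~\cite{BCNPT} and by Ghaffari and Lengler~\cite{GL}.

\item \emph{Expanders with an initial imbalance.} Cooper, Els\"asser and Radzik~\cite{CER} proved that two-sample voting on a regular $\la$-expander takes $O(\log n)$ rounds if one opinion leads by $\Omega(\la n)$ vertices. They allow a number of corruptions which is small compared with this lead. For constant $\la$, the required lead was later reduced to order $\la^2n$ \cite{CERRS,SS20}.

\item \emph{Expanders with an arbitrary start.} Shimizu and Shiraga~\cite{SS20} proved an $O(\log n)$ bound, without an adversary, when $\la=O(n^{-1/4})$. For regular graphs this requires degree $\Omega(\sqrt n)$.
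\end{itemize}

Adversaries and non-complete graphs both appear among the open directions in \cite{SS25}, where the emphasis is on many opinions. To our knowledge, even for two opinions, no tolerance bound from an arbitrary start was known for these rules on bounded-degree expanders. Other protocols do work on such networks. For example, Augustine, Pandurangan and Robinson~\cite{APR} use sampling by random walks to tolerate $\sqrt n/\mathrm{polylog}\,n$ Byzantine vertices in polylogarithmic time. Our subject is the unmodified voting rule.

The difficulty lies in the nearly balanced states. On the complete graph the expected lead is multiplied by about $3/2$ in a round, and a random fluctuation of order $\sqrt n$ breaks the tie. On an expander, the arrangement of the opinions can move the expected lead by order $\la^2n$ in either direction. This hides both the fluctuation and the adversary. We therefore do not follow the lead itself. We follow the \emph{differences} between coupled copies of the process, and compare the growth of a difference planted at random with the growth of a difference planted by the adversary.

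\section{Our results for three-sample voting}

Let $V$ be a set of $n$ vertices, and let $P$ be a symmetric stochastic matrix on $V$. The main example is the transition matrix of a regular graph, but we allow weights and loops. We call $P$ a \emph{$\la$-expander} if all its eigenvalues, apart from one eigenvalue $1$, have absolute value at most $\la$. We write
\[
\gamma=\frac{\la^2}{\ln(1/\la)} .
\]

A \emph{configuration} is a vector $x\in\{-1,+1\}^V$, and its \emph{imbalance} is $m(x)=\frac1n\sum_v x(v)$. A round has two parts. First the adversary changes at most $F$ opinions. It knows $P$ and all earlier random choices, and it is computationally unbounded. Then every vertex $v$ draws three fresh independent samples from $P(v,\cdot)$ and adopts their majority opinion. The process is \emph{free} if there is no adversary. Let $h(x)$ be the probability that the free process started from $x$ ends with all opinions equal to $+1$.

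We say that an opinion \emph{wins} if it is held by all but $K_0(F+\ln n)$ vertices after every round from $K_0\ln n$ to $n^{10}$. Here $K_0$ is a sufficiently large absolute constant. ``With high probability'' means with probability tending to $1$ as $n\to\infty$.

\begin{theorem}\label{main}
There are absolute constants $\la_0,K>0$ with the following property. Let $P$ be a $\la$-expander with $0<\la\le\la_0$, let $0\le\delta\le1/4$, and let
\begin{equation}\label{Fbound}
F\le n^{1/2-K\gamma-\delta}.
\end{equation}
For every initial configuration $x$ and every adversary,
\[
\Pr(+1\text{ wins})\ge h(x)-\varepsilon,\qquad
\Pr(-1\text{ wins})\ge 1-h(x)-\varepsilon,
\]
where $\varepsilon=O(n^{-\delta/2}\log^2n)$.
\end{theorem}

Thus the adversary can neither delay the decision nor noticeably influence it. For example, from a uniformly random start each opinion wins with probability $1/2\pm\varepsilon$.

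A random $d$-regular graph of fixed degree is a $(3/\sqrt d)$-expander with high probability \cite{Fri}. Taking $\delta=\gamma$ gives the following.

\begin{corollary}[Bounded-degree graphs]\label{rrg}
There are constants $d_0$ and $K_1$ such that, for fixed $d\ge d_0$, a random $d$-regular graph has the following property with high probability. For every initial configuration and every adversary with
$F\le n^{1/2-K_1/(d\ln d)}$, one of the opinions wins with high probability.
\end{corollary}

On a $d$-regular graph this also covers $F/(d+1)$ Byzantine vertices which give different answers to different neighbours, since they affect at most $F$ opinions in a round.

For ordered opinions, let each vertex adopt the median of its three samples.

\begin{theorem}\label{median}
Let $P$ and $F$ be as in Theorem~\ref{main}, with $\delta>0$ fixed. Suppose that all opinions, including those written by the adversary, lie in $\{1,\dots,n\}$. From any start, with high probability there is a value $w$ which is held by all but $O(F+\log n)$ vertices from round $O(\delta^{-1}\log n)$ to round $n^{10}$. Moreover, at least $n/3$ of the initial opinions are at most $w$, and at least $n/3$ are at least $w$.
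\end{theorem}

The next two theorems show that \eqref{Fbound} has the right form. We say that the adversary \emph{can block agreement} if there are an initial configuration and a strategy such that, with probability $1-O(1/n)$, each of the two opinions keeps at least $n/3$ vertices for $n^{10}$ rounds.

\begin{theorem}\label{every}
On every $\la_0$-expander, an adversary with $F\ge5\sqrt{n\ln n}$ can block agreement.
\end{theorem}

\begin{theorem}\label{some}
There is an absolute constant $c>0$ such that, for every fixed $0<\la\le\la_0$ and all large $n$, there is a $\la$-expander on which an adversary with $F\le n^{1/2-c\gamma}$ can block agreement.
\end{theorem}

By Theorems~\ref{main} and~\ref{some}, for fixed $\la$ the worst-case threshold is $n^{1/2-\Theta(\gamma)}$. In particular, the $\sqrt n$ law of the complete graph does not follow from any fixed bound on the eigenvalues. If $\la\le(\ln n)^{-1/2}$, then $n^{K\gamma}=O(1)$, and Theorems~\ref{main} and~\ref{every} give the threshold $\sqrt n$, up to logarithmic factors, on every $\la$-expander.

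The expander in Theorem~\ref{some} is a dense weighted graph with loops. We do not know whether a polynomial loss occurs on a simple regular graph of bounded degree. We also make no claim about the two-sample rule or about many unordered opinions, and we have not optimised $\la_0$.

\section{Background material and outline of proof}

Let $m$ be the current imbalance. We divide the analysis into three phases, where in the last two the leading opinion is taken to be $+1$.

\medskip
\noindent
\makebox[6em][l]{\bf Phase I:} $|m|<\la$.\\
\makebox[6em][l]{\bf Phase II:} $\la\le m\le1/2$.\\
\makebox[6em][l]{\bf Phase III:} $m\ge1/2$.
\medskip

In Phases II and III, expander mixing gives a drift which holds for every arrangement of the opinions. This argument is due to Cooper, Els\"asser and Radzik~\cite{CER}, and we use it in the quadratic form found in \cite{CERRS,SS20}.

The new work is in Phase I. We perturb the free process once, by turning slightly fewer than $\sqrt n$ random opinions to $+1$. This hardly changes its distribution. We then show that this random perturbation outgrows everything the adversary does in favour of $+1$. In expectation, any perturbation grows by a factor of at most $3/2$ per round. A perturbation which is well spread over the graph grows by a factor $\Lambda_t=3/2-O(\la^2)$, which is the same for all such perturbations up to an error $O(\la^{12/5})$. The adversary can gain from the difference between these rates only while its perturbation is concentrated, and this lasts for $O(\log n/\log(1/\la))$ rounds. Its total gain is therefore $n^{O(\gamma)}$.

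\paragraph{Conventions.}
The letter $C$ denotes absolute constants, which may change from line to line. We take $\la_0$ sufficiently small in terms of these constants, and then $n$ sufficiently large. A $\la$-expander is also a $\la'$-expander for $\la'>\la$, and $n^{\gamma}=1+o(1)$ when $\la=(\ln n)^{-1/2}$. So we may assume that
\[
(\ln n)^{-1/2}\le\la\le\la_0 .
\]
We also assume $F\le\sqrt n$, except in Section~\ref{lower}.

For $a,b\in\mathbb R^V$, let $\bar a$ be the average of the coordinates of $a$, and put
\[
\langle a,b\rangle=\overline{ab},\qquad \|a\|=\langle a,a\rangle^{1/2},\qquad
\|a\|_4=\bigl(\overline{a^4}\bigr)^{1/4}.
\]
Products and functions of vectors are taken coordinatewise. Let $\Pi$ be the matrix with all entries $1/n$. Then $P-\Pi$ has operator norm at most $\la$, which gives the expander mixing inequalities
\begin{equation}\label{mix}
\|Pa\|^2\le\bar a^2+\la^2\|a\|^2,\qquad
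|\langle b,Pa\rangle-\bar a\bar b|\le\la\|a\|\|b\| .
\end{equation}
Every row and column of $P-\Pi$ has Euclidean length at most $\la$. Hence
\begin{equation}\label{entries}
P(v,u)\le2\la,\qquad \sum_vP(v,u)^2\le2\la^2 .
\end{equation}
The $\ell^\infty$ operator norm of $P-\Pi$ is at most $2$, so the Riesz--Thorin theorem gives
\begin{equation}\label{RT}
\|(P-\Pi)a\|_4\le\sqrt{2\la}\,\|a\|_4 .
\end{equation}

Besides the Chernoff--Hoeffding bounds and Pinsker's inequality, we use two standard inequalities for a function $H$ of $N$ independent variables; see \cite{BLM}. If changing one variable changes $H$ by at most $b$, then each of $H-\E H$ and $\E H-H$ exceeds $z$ with probability at most $e^{-2z^2/(Nb^2)}$ (McDiarmid). If $H^{(i)}$ is obtained by resampling the $i$-th variable, then $\Var H\le\frac12\sum_i\E(H-H^{(i)})^2$ (Efron--Stein).

\paragraph{The coupling.}
Suppose that one sample of a vertex is $+1$ with probability $p$, so that it has mean $y=2p-1$. The new opinion of the vertex is $+1$ with probability $f(p)$ and has mean $g(y)$, where
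\[
f(p)=3p^2-2p^3,\qquad g(y)=(3y-y^3)/2 .
\]
Both functions are increasing, with derivative at most $3/2$.

We run all processes with the same independent uniform variables $U_t(v)\in[0,1]$. In round $t$, vertex $v$ adopts $+1$ exactly when $U_t(v)\le f(p)$. In that round the adversary may use $U_1,\dots,U_{t-1}$ and private randomness. This loses no generality, since it can privately generate any further details of the past with the correct conditional distribution. We write $X_t$ for the configuration of the attacked process after round $t$.

\begin{lemma}\label{crude}
Let $X'$ be the process which equals $X$ at time $s$ and is free afterwards. Then
\[
\E\,|\{v:X_t(v)>X'_t(v)\}|\le3F(3/2)^{t-s}\qquad(t\ge s).
\]
\end{lemma}

\begin{proof}
Let $A$ be the set where $X$ exceeds $X'$ just after a move of the adversary. After the update, $X$ exceeds $X'$ at $v$ with probability at most $\frac32(P\one_A)(v)$. These bounds sum to $\frac32|A|$. So the expectations $e_t$ in the lemma satisfy $e_s=0$ and $e_{t+1}\le\frac32(e_t+F)$.
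\end{proof}

\section{Phase I of analysis: $|m|<\la$}

\subsection{The main lemma and its reduction to three estimates}

Throughout this section $|m(x)|<\la$, $F\ge1$ and $0\le\delta\le1/4$. We put
\[
T=\lceil3\ln n\rceil,\qquad \theta=n^{-1/2-\delta/2},\qquad \eta=\la^{12/5}.
\]
Note that $\theta\ge n^{-5/8}$, and that $\eta\le\gamma\le\la^2$ when $\la_0$ is small.

\begin{lemma}\label{phase1}
The attacked process $X$ started from $x$ can be coupled with a process $Y$ so that the following hold.
\begin{enumerate}
\item[(i)] The distribution of $(Y_t)_{t\ge1}$ is within total variation distance $2n^{-\delta/2}$ of that of the free process started from $x$.
\item[(ii)] With probability $1-O\bigl(n^{-1/4}+Fn^{C\gamma}\ln^2n/(\theta n)\bigr)$, there is $t\le T$ such that $m(Y_t)\ge\la$ or $m(X_t)\le-\la$.
\end{enumerate}
\end{lemma}

Let $Z$ be the free process started from $x$, and let $\cG_t$ be the $\sigma$-field generated by $Z_1,\dots,Z_t$. Write
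\[
y_t=PZ_t,\qquad p_t=(1+y_t)/2,\qquad \Lambda_t=\tfrac32\bigl(1-\|y_t\|^2\bigr).
\]
For a set $S$ of vertices on which $Z_t=-1$, define
\begin{align*}
N_t(S)&=\{v: f(p_t(v))<U_{t+1}(v)\le f(p_t(v)+(P\one_S)(v))\},\\
N_t^*(S)&=N_t(S)\cap\{v:p_t(v)\le3/4\}.
\end{align*}
Thus $N_t(S)$ is the set on which $Z_{t+1}$ would change if the opinions in $S$ were turned to $+1$ at time $t$. Both maps are increasing in $S$. If $S$ is a random set determined by time $t$, its \emph{profile} is the vector $v\mapsto\Pr(v\in S\mid\cG_t)$.

The random perturbation is
\[
D_1=\{v:\ \tfrac14\le p_0(v)\le\tfrac34,\ \ f(p_0(v))<U_1(v)\le f(p_0(v))+\theta\},
\qquad D_{t+1}=N_t^*(D_t).
\]
Let $Y_1$ be $Z_1$ with the opinions in $D_1$ turned to $+1$, and let $Y$ be free afterwards. By induction, $Y_t\ge Z_t$, and $Y_t>Z_t$ on $D_t$. Let $a_t$ be the profile of $D_t$, and let $\mu_t=\bar a_t$. The adversary's perturbation is
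\[
A_t=\{v:X_t(v)>Z_t(v)\}.
\]
We compare both perturbations with
\[
\kappa_t=\frac\theta4\,e^{-\eta T}\prod_{1\le j<t}\Lambda_j .
\]

Let $\tau$ be the first $t\ge1$ at which one of the following holds:
\begin{equation}\label{stop}
|m(Z_t)|\ge3\la,\qquad \mu_t\ge4\la,\qquad \kappa_t\ge4\la,\qquad \|y_t-m(Z_t)\|_4>5\la .
\end{equation}
This is a stopping time for $(\cG_t)$. For $1\le t<\tau$ we have
\begin{equation}\label{before}
\|y_t\|_4\le8\la,\qquad \Lambda_t\ge\tfrac32e^{-65\la^2}\ge1.4 .
\end{equation}
Since $1.4^{T}\ge n$, we cannot have $\tau>T$, as this would give $\kappa_T>1$. So $\tau\le T$ always. It also follows from \eqref{before} that
\begin{equation}\label{kappa}
\sum_{1\le t<\tau}\kappa_t\le14\la,\qquad
\kappa_t\ge\ell_t:=\frac\theta{10}\Bigl(\frac32\Bigr)^tn^{-200\la^2}\quad(1\le t\le\tau).
\end{equation}

\begin{lemma}\label{regular}
With probability $1-O(1/n)$, we have $\|y_t-m(Z_t)\|_4\le5\la$ for all $1\le t\le T$.
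\end{lemma}

\begin{lemma}\label{grow}
With probability $1-O(n^{-1/4})$, we have $\mu_t\ge\kappa_t$ and $|D_t|\ge n\mu_t/2$ for all $1\le t\le\tau$.
\end{lemma}

\begin{lemma}\label{small}
With probability $1-O\bigl(Fn^{C\gamma}\ln^2n/(\theta n)\bigr)$, we have $|A_t|\le n\kappa_t/4$ for all $1\le t\le\tau$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{phase1}]
The coordinates of $Y_1$ are independent, as are those of $Z_1$. Their distributions differ only where $5/32\le f(p_0(v))\le27/32$. There the relative entropy is at most $\theta^2/(f(1-f))\le8\theta^2$. By Pinsker's inequality the total variation distance is at most $2\theta\sqrt n$. Both processes are free after time $1$, so (i) follows.

For (ii), assume the conclusions of Lemmas~\ref{regular}--\ref{small}. Then \eqref{stop} gives $|m(Z_\tau)|\ge3\la$ or $\mu_\tau\ge4\la$. Let $u=|D_\tau|/n$. We have $u\ge\mu_\tau/2$ and $|A_\tau|/n\le u/2$, so
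\[
m(Y_\tau)\ge m(Z_\tau)+2u,\qquad m(X_\tau)\le m(Z_\tau)+u .
\]
Suppose that $m(Y_\tau)<\la$. The first inequality rules out $m(Z_\tau)\ge3\la$. It also rules out having both $m(Z_\tau)>-3\la$ and $\mu_\tau\ge4\la$. Hence $m(Z_\tau)\le-3\la$, and
$m(X_\tau)\le\frac12(m(Z_\tau)+m(Y_\tau))<-\la$.
\end{proof}

\subsection{One round of a perturbation}

Conditioning on the history of $Z$ makes the unknown arrangement of opinions part of the known data, while the perturbation stays random. The next lemma describes how its profile evolves. For a set $S$ determined by time $t$, let
\[
\rho(S)=\E\bigl[\,\overline{(P\one_S)^3}\bigm|\cG_t\bigr].
\]
This measures how often the effects of different members of $S$ overlap.

\begin{lemma}\label{step}
Let $S\subseteq\{v:Z_t(v)=-1\}$ be determined by $U_1,\dots,U_t$ and the adversary's private randomness, and let $s$ be its profile. Let $S'$ be $N_t(S)$ or $N_t^*(S)$, with profile $s'$ at time $t+1$.
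\begin{enumerate}
\item[(a)] $\E[\|s'\|^2\mid\cG_t]\le12\|Ps\|^2$. If $S'=N_t^*(S)$, then $s'\le10Ps$ coordinatewise.
\item[(b)] If $\|y_t\|_4\le8\la$, then for an absolute constant $C_1$,
\[
\bigl|\E[\overline{s'}\mid\cG_t]-\Lambda_t\bar s\bigr|\le C_1\bigl(\la^{5/2}\|s\|+\la^{-1/2}\rho(S)\bigr).
\]
\item[(c)] $\E[\rho(S')\mid\cG_t]\le C\bigl(\la^3\bar s+\E[(|S|/n)^2\mid\cG_t]\bigr)$. If $S'=N_t^*(S)$, the same bound holds for $\rho(S')$ itself.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $p=p_t$, $y=y_t$, $q=P\one_S$ and $\Delta=f(p+q)-f(p)$. Then $0\le\Delta\le\frac32q$ and $\E[q\mid\cG_t]=Ps$. Given $\cG_t$, the set $S$ is independent of $U_{t+1}$. So its conditional distribution does not change when $Z_{t+1}$ is revealed.

(a) For $S'=N_t(S)$ we have
\begin{equation}\label{filter}
s'(v)=\one\{Z_{t+1}(v)=-1\}\,\frac{\E[\Delta(v)\mid\cG_t]}{1-f(p(v))}.
\end{equation}
If $p(v)=1$, then $q(v)=0$ and we read this as $0$. For $N_t^*(S)$ there is an extra factor $\one\{p(v)\le3/4\}$. As $1-f(3/4)=5/32$, this gives $s'\le10Ps$.

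In both cases, $\E[s'(v)^2\mid\cG_t]\le\E[\Delta(v)\mid\cG_t]^2/(1-f(p(v)))$. If $p(v)\le1/2$, this is at most $\frac92(Ps)(v)^2$. If $p(v)>1/2$, use
\[
\Delta\le6p(1-p)q,\qquad 1-f(p)=(1-p)^2(1+2p),
\]
to obtain the bound $12(Ps)(v)^2$.

(b) For $S'=N_t(S)$ we have $\E[\overline{s'}\mid\cG_t]=\E[\bar\Delta\mid\cG_t]$, and
\[
\Delta=\tfrac32(1-y^2)q-3yq^2-2q^3 .
\]
Since $\|y^2\|=\|y\|_4^2\le64\la^2$, inequality \eqref{mix} gives
\[
\tfrac32\langle1-y^2,Ps\rangle=\Lambda_t\bar s+O(\la^3\|s\|).
\]
For the other two terms, use $2|y|q^2\le\la^{1/2}y^2q+\la^{-1/2}q^3$ and $\langle y^2,Ps\rangle\le64\la^2\|s\|$. Their total contribution is $O(\la^{5/2}\|s\|+\la^{-1/2}\rho(S))$.

Passing to $N_t^*(S)$ removes only vertices with $y>1/2$. These form a fraction at most $16\|y\|_4^4$ of $V$. By \eqref{mix} and $\bar s\le\|s\|$, the loss is at most
\[
\tfrac32\bigl(16\|y\|_4^4\,\bar s+4\la\|y\|_4^2\|s\|\bigr)=O(\la^3\|s\|).
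\]

(c) Let $R$ be a random set containing the vertices $u$ independently, with probabilities $\pi(u)$. Expanding the cube gives
\[
\E(P\one_R)(v)^3\le(P\pi)(v)^3+3(P\pi)(v)\sum_uP(v,u)^2\pi(u)+\sum_uP(v,u)^3\pi(u).
\]
Average over $v$, and use \eqref{entries} and $P\pi\le1$, to get
\begin{equation}\label{cube}
\E\,\overline{(P\one_R)^3}\le2\|P\pi\|^2+4\la^3\bar\pi .
\end{equation}
Given $S$ and $\cG_t$, the set $S'$ is of this form, with $\pi\le\frac32q$. Given $S$ and $\cG_{t+1}$, the set $N_t^*(S)$ is also of this form, with $\pi\le10q$. Finally, $P^2$ is a $\la^2$-expander, so $\|Pq\|^2\le(|S|/n)^2+\la^4|S|/n$. Averaging \eqref{cube} over $S$ proves both statements.
\end{proof}

\subsection{Proof of Lemma~\ref{regular}}

Condition on $Z_{t-1}$, and write $Z_t=g(y_{t-1})+\xi$. The coordinates of $\xi$ are independent and centred, with second moment at most $1$ and fourth moment at most $4$. We have
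\[
y_t-m(Z_t)=(P-\Pi)\bigl(g(y_{t-1})-g(m(Z_{t-1}))\bigr)+(P-\Pi)\xi .
\]
By \eqref{RT}, $\|y_{t-1}-m(Z_{t-1})\|_4\le\sqrt{2\la}$. Applying \eqref{RT} again, the first term has $4$-norm at most $\sqrt{2\la}\cdot\frac32\sqrt{2\la}=3\la$.

The rows of $P-\Pi$ have length at most $\la$, so $\E\|(P-\Pi)\xi\|_4^4\le7\la^4$. Changing one coordinate of $Z_t$ changes $\|(P-\Pi)\xi\|_4^4$ by $O(1/n)$. By McDiarmid's inequality, this quantity exceeds $16\la^4$ with probability at most $e^{-\Omega(\la^8n)}$. A union bound over $t$ completes the proof. \qed

\subsection{Proof of Lemma~\ref{grow}}

{\bf Concentration of $|D_t|$.}
Let $\sigma_t^2=\Var(|D_t|\mid\cG_t)$. We first show that
\begin{equation}\label{var}
\E\sigma_t^2\le4\theta n(9/4)^t .
\end{equation}
Given $\cG_t$, the variables $U_j(v)$ with $j\le t$ are independent. Each is uniform on an interval determined by $Z_{j-1}$ and $Z_j(v)$. We apply the Efron--Stein inequality conditionally on $\cG_t$, and then take the full expectation.

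Resample $U_j(v)$ within its interval. This leaves $Z$ unchanged. It changes $D_j$ at most at $v$, and does so with probability at most $2\Pr(v\in D_j)$. Whether it does so is independent of $U_{j+1},U_{j+2},\dots$.

If $D_j$ changes, the two versions of $D$ remain nested. Let $J_i$ be the size of their difference at time $j+i$, so that $J_0=1$. Given the past, $J_{i+1}$ is a sum of independent indicators with mean at most $\frac32J_i$. Thus
\[
\E J_i\le(3/2)^i,\qquad \E J_{i+1}^2\le\tfrac94\E J_i^2+\tfrac32\E J_i,
\]
and so $\E J_i^2\le3(9/4)^i$. Also $\E|D_j|\le\theta n(3/2)^{j-1}$. Hence
\[
\E\sigma_t^2\le\sum_{j=1}^t\theta n(3/2)^{j-1}\cdot3(9/4)^{t-j},
\]
which gives \eqref{var}.

Since $\E[|D_t|\mid\cG_t]=n\mu_t$, Markov's inequality and \eqref{var} show that
\begin{equation}\label{good1}
\sigma_t\le n\ell_t,\qquad \bigl||D_t|-n\mu_t\bigr|\le n\ell_t/2\qquad(1\le t\le T),
\end{equation}
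except with probability $O(Tn^{400\la^2}/(\theta n))=O(n^{-1/4})$.

\medskip\noindent
{\bf Concentration of $\mu_t$.}
As $\|y_0\|^2\le2\la^2$, all but $8\la^2n$ vertices have $1/4\le p_0(v)\le3/4$. At each of these, $a_1(v)$ has mean $\theta$. The coordinates of $a_1$ are independent and lie in $[0,7\theta]$.

By \eqref{filter}, the coordinates of $a_{t+1}$ are independent given $\cG_t$. Lemma~\ref{step}(a) then gives $\Var(\mu_{t+1}\mid\cG_t)\le12\|a_t\|^2/n$. By Chebyshev's inequality,
\begin{equation}\label{good2}
\mu_1\ge\theta/2,\qquad
\bigl|\mu_{t+1}-\E[\mu_{t+1}\mid\cG_t]\bigr|\le\la^3\|a_t\|\qquad(1\le t<T),
\end{equation}
except with probability $O(T/(\la^6n))$.

\medskip\noindent
{\bf Growth of $\mu_t$.}
Assume \eqref{good1} and \eqref{good2}. We prove by induction that, for $1\le t\le\tau$,
\begin{equation}\label{cone}
\|a_t\|\le20\mu_t,\qquad \mu_t\ge\kappa_t,\qquad \mu_t\ge1.4\mu_{t-1}\ \text{ if }t\ge2 .
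\end{equation}
The case $t=1$ follows from $a_1\le7\theta\le14\mu_1$ and $\kappa_1\le\theta/4$.

Suppose that \eqref{cone} holds up to some $t<\tau$. Then
\[
\rho(D_t)\le C(\la^3\mu_t+\mu_t^2).
\]
For $t=1$ this follows from \eqref{cube} with $\pi=a_1$. For $t\ge2$ it follows from Lemma~\ref{step}(c), because $\sigma_{t-1}/n\le\ell_{t-1}\le\mu_{t-1}\le\mu_t$. Now Lemma~\ref{step}(b), \eqref{good2} and $\mu_t<4\la$ give
\begin{equation}\label{mugrow}
\mu_{t+1}\ge\mu_t\bigl(\Lambda_t-C\la^{5/2}-C\la^{-1/2}\mu_t\bigr)
\ge\Lambda_t\mu_t\exp\bigl(-\eta-C\la^{-1/2}\mu_t\bigr).
\end{equation}
In particular, $\mu_{t+1}\ge1.4\mu_t$. By geometric growth, $\sum_{j\le t}\mu_j\le14\la$. Multiplying the inequalities \eqref{mugrow} for times $1,\dots,t$, we obtain
\[
\mu_{t+1}\ge\frac\theta2\,e^{-\eta T-C\sqrt\la}\prod_{1\le j\le t}\Lambda_j\ge\kappa_{t+1}.
\]
Finally, Lemma~\ref{step}(a) and \eqref{mix} give
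$\|a_{t+1}\|\le10(\mu_t+20\la\mu_t)\le20\mu_{t+1}$.
This proves \eqref{cone}. As $\ell_t\le\kappa_t\le\mu_t$, \eqref{good1} gives $|D_t|\ge n\mu_t/2$. \qed

\subsection{Proof of Lemma~\ref{small}}

Let $t_0=\lceil\ln n/\ln(1/(4\la))\rceil$. For small $\la_0$,
\begin{equation}\label{t0}
(4\la)^{t_0}\le1/n,\qquad (3/2)^{t_0}\ge n^{200\la^2},\qquad e^{130\la^2t_0+6\eta T}=O(n^{C\gamma}).
\end{equation}
We show that corruptions made after time $t_0$ come too late to matter, and that those made earlier have spread out by time $2t_0$.

\medskip\noindent
{\bf The first $2t_0$ rounds.}
By \eqref{before} and \eqref{t0},
\begin{equation}\label{early}
\kappa_t\ge\frac{\theta(3/2)^t}{Cn^{C\gamma}}\qquad\text{for }1\le t\le\min\{\tau,2t_0\}.
\end{equation}
Lemma~\ref{crude} gives $\E|A_t|\le3F(3/2)^t$. By Markov's inequality, the conclusion of the lemma fails at one of these times with probability $O(TFn^{C\gamma}/(\theta n))$.

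\medskip\noindent
{\bf Late corruptions.}
Let $X'$ equal $X$ at time $t_0$ and be free afterwards. By Lemma~\ref{crude} and \eqref{t0}, for each $t\ge t_0$,
\[
\Pr\bigl(|\{v:X_t(v)>X'_t(v)\}|>n\ell_t/8\bigr)=O(F/(\theta n)).
\]
Recall that $\ell_t\le\kappa_t$ for $t\le\tau$. It therefore remains to show that $X'_t$ is unlikely to exceed $Z_t$ at more than $n\kappa_t/8$ vertices at any time $t$ with $2t_0\le t\le\tau$.

\medskip\noindent
{\bf Early corruptions.}
Let $S_{t_0}=A_{t_0}$. Say that there is an \emph{overflow} at time $t$ if $t\ge2t_0$ and $|S_t|>n\kappa_t/8$. Put $\widehat S_t=\emptyset$ if there is an overflow at time $t$, and $\widehat S_t=S_t$ otherwise. Define
\[
S_{t+1}=N_t(\widehat S_t).
\]
By monotonicity, $S_t$ contains $\{v:X'_t(v)>Z_t(v)\}$ up to and including the first overflow. So it suffices to bound the probability of an overflow by time $\tau$.

Let $s_t$ be the profile of $S_t$, and consider the potential
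\[
\Phi_t=\bar s_t+\eta\|s_t\|+C_1\la^{-1/2}\rho(S_t).
\]
We apply Lemma~\ref{step} to $\widehat S_t\subseteq S_t$. Part (a) and \eqref{mix} give, at all times $t\ge t_0$,
\begin{equation}\label{spread}
\E[\|s_{t+1}\|\mid\cG_t]\le4\bar s_t+4\la\|s_t\| .
\end{equation}
We have $\E\bar s_t\le3F(3/2)^t/n$ and $\|s_{t_0}\|\le1$. Iterating \eqref{spread} and using $(4\la)^{t_0}\le1/n$, we get $\E\|s_{2t_0}\|\le CF(3/2)^{2t_0}/n$. Since $\rho(S_t)\le\bar s_t$, it follows that
\begin{equation}\label{Phistart}
\E\Phi_{2t_0}\le C\la^{-1/2}F(3/2)^{2t_0}/n .
\end{equation}

Now let $2t_0\le t<\tau$. Then $|\widehat S_t|/n\le\kappa_t$, so part (c) gives
$\E[\rho(S_{t+1})\mid\cG_t]\le C(\la^3+\kappa_t)\bar s_t$.
Combining this with part (b) and \eqref{spread},
\begin{align*}
\E[\Phi_{t+1}\mid\cG_t]
&\le\bigl(\Lambda_t+4\eta+C\la^{5/2}+C\la^{-1/2}\kappa_t\bigr)\bar s_t
+\bigl(C_1\la^{5/2}+4\la\eta\bigr)\|s_t\|+C_1\la^{-1/2}\rho(S_t)\\
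&\le\Lambda_t\exp\bigl(5\eta+C\la^{-1/2}\kappa_t\bigr)\,\Phi_t .
\end{align*}
The last line uses $\Lambda_t\ge1$ and $\la^{5/2}=\la^{1/10}\eta$. As $\kappa_{t+1}=\Lambda_t\kappa_t$, the sequence
\[
\one\{t\le\tau\}\,\frac{\Phi_t}{\kappa_t}\,
\exp\Bigl(-\sum_{j=2t_0}^{t-1}\bigl(5\eta+C\la^{-1/2}\kappa_j\bigr)\Bigr),\qquad t\ge2t_0,
\]
is a supermartingale. By \eqref{kappa}, the exponential factor is at least $e^{-5\eta T}/2$ when $t\le\tau$. Together with \eqref{t0}, \eqref{early} and \eqref{Phistart}, this gives
\[
\E\Bigl[\one\{t\le\tau\}\frac{\Phi_t}{\kappa_t}\Bigr]
=O\Bigl(\frac{\la^{-1/2}Fn^{C\gamma}}{\theta n}\Bigr).
\]
Given $\cG_t$, an overflow at time $t$ has probability at most $8\bar s_t/\kappa_t\le8\Phi_t/\kappa_t$. Sum over $t\le T$, and use $T\la^{-1/2}=O(\ln^2n)$. \qed

\section{Phase II of analysis: $\la\le m\le1/2$}

\begin{lemma}\label{drift}
Let $z$ be any configuration with $m=m(z)\ge\la/2$. The imbalance $m'$ after one update from $z$ satisfies
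\[
\E m'\ge m+\tfrac14m(1-m^2).
\]
\end{lemma}

\begin{proof}
Let $y=Pz$. Then $\bar y=m$ and $\|y-m\|^2\le\la^2(1-m^2)$. Hence
\[
\overline{y^3}=m^3+\overline{(y-m)^2(y+2m)}\le m^3+3\la^2(1-m^2).
\]
So $\E m'=\overline{g(y)}\ge m+(1-m^2)(m/2-3\la^2/2)$. Finally, $3\la^2/2\le m/4$ when $\la\le1/12$.
\end{proof}

\begin{corollary}\label{phase2}
If $\la\le m(X_t)\le1/2$, then $m(X_{t+1})\ge\frac98m(X_t)$ with probability at least $1-n^{-20}$, conditionally on the past.
\end{corollary}

\begin{proof}
The adversary changes the imbalance by at most $2/\sqrt n$. By Lemma~\ref{drift}, the expected new imbalance is at least $\frac{19}{16}m(X_t)-O(n^{-1/2})$. Hoeffding's inequality bounds the failure probability by $e^{-\Omega(\la^2n)}$.
\end{proof}

\section{Phase III of analysis: $m\ge1/2$}

Let $B_t$ be the number of vertices with $X_t(v)=-1$.

\begin{lemma}\label{phase3}
There is an absolute constant $C_0$ such that, if $B_t\le n/4$, then conditionally on the past,
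\[
\E B_{t+1}\le\tfrac56(B_t+F),\qquad
\Pr\bigl(B_{t+1}>0.9(B_t+F+C_0\ln n)\bigr)\le n^{-20}.
\]
\end{lemma}

\begin{proof}
After the adversary's move, the imbalance is some $m\ge0.49$. Lemma~\ref{drift} gives
\[
1-\E m'\le(1-m)\bigl(1-m(1+m)/4\bigr)\le\tfrac56(1-m),
\]
which proves the first claim. The second follows from the Chernoff bound, as $B_{t+1}$ is a sum of independent indicators given that move.
\end{proof}

\section{Putting the phases together}

\begin{lemma}\label{finish}
Suppose that $m(X_s)\ge\la$ at a stopping time $s$. With conditional probability $1-O(n^{-10})$, the following hold.
\begin{enumerate}
\item[(i)] $m(X_t)\ge\la$ for $s\le t\le s+n^{10}$.
\item[(ii)] $B_t\le C(F+\ln n)$ for $s+C\ln n\le t\le s+n^{10}$.
\item[(iii)] If $F=0$, the process ends with all opinions equal to $+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a union bound over $n^{10}$ rounds in Corollary~\ref{phase2} and Lemma~\ref{phase3}. The process enters Phase III within $O(\log(1/\la))$ rounds. After that $B_{t+1}\le0.9(B_t+F+C_0\ln n)$, so it stays in Phase III, and $B_t\le10(F+C_0\ln n)$ after $O(\log n)$ further rounds.

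If $F=0$, the expected value of $B_t$, on the event that the process has stayed in Phase III, falls by a factor $5/6$ per round. Markov's inequality gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $K$ larger than the constant in the exponent in Lemma~\ref{phase1}(ii), and take $\la_0$ small enough that $K\gamma\le1/4$. The right side of \eqref{Fbound} is then at least $1$, so we may assume $F\ge1$. If $|m(x)|\ge\la$, the theorem follows from Lemma~\ref{finish} and the symmetry between the opinions.

Let $|m(x)|<\la$. By \eqref{Fbound}, both error terms in Lemma~\ref{phase1} are $O(n^{-\delta/2}\ln^2n)$. By Lemma~\ref{finish}(iii), the free process reaches imbalance at least $\la$ with probability at most $h(x)+O(n^{-10})$. So Lemma~\ref{phase1} gives
\[
\Pr\bigl(m(X_t)\le-\la\text{ for some }t\le T\bigr)\ge1-h(x)-O(n^{-\delta/2}\ln^2n).
\]
By Lemma~\ref{finish} with the opinions exchanged, $-1$ wins with probability at least $1-h(x)-\varepsilon$.

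By symmetry, $+1$ wins with probability at least $1-h(-x)-\varepsilon$. Here $h(-x)$ is the probability that the free process from $x$ ends with all opinions $-1$, so $1-h(-x)\ge h(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{median}]
For each $w$, mark a vertex $+1$ if its value is at least $w$, and $-1$ otherwise. These marks follow three-sample voting with at most $F$ corruptions per round. Call $w$ \emph{high} if their imbalance is at least $\la$, \emph{low} if it is at most $-\la$, and \emph{undecided} otherwise. The undecided values form an interval. By Lemma~\ref{finish} and a union bound, we may assume that every value which becomes high or low stays so until round $n^{10}$.

Let $k=\lceil n^{\delta/4}\rceil$, and suppose that $u$ values are undecided. Select every $\lceil u/k\rceil$-th one, which gives at most $k$ values. By Theorem~\ref{main}, all selected values are decided after $O(\log n)$ further rounds, except with probability $2k\varepsilon=o(1)$. The new undecided interval avoids them, so it has fewer than $u/k$ elements. After $O(1/\delta)$ such stages no value is undecided.

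Let $w$ be the largest high value; the value $1$ is always high. Either $w=n$ or $w+1$ is low. Lemma~\ref{finish}, applied to $w$ and $w+1$, shows that after $O(\log n)$ more rounds all but $O(F+\log n)$ vertices hold $w$.

If fewer than $n/3$ initial opinions were at least $w$, then $w$ would have been low from the start. If fewer than $n/3$ were at most $w$, then $w+1$ would have been high from the start. Neither is possible.
\end{proof}

\section{Strategies for the adversary}\label{lower}

\subsection{Proof of Theorem~\ref{every}}

We use concentration of measure to keep both outcomes possible, in the manner of Bar-Joseph and Ben-Or~\cite{BB}. Theorem~\ref{main} supplies the fact that no single vertex has much influence.

Let $x$ and $x'$ differ at one vertex. Apply Theorem~\ref{main}, with $F=1$ and $\delta=1/4$, to the adversary which turns $x$ into $x'$ and then does nothing. With Lemma~\ref{finish}(iii), this gives $h(x')\ge h(x)-o(1)$. By symmetry,
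\begin{equation}\label{lip}
|h(x)-h(x')|\le1/10 .
\end{equation}
The function $h$ takes the values $0$ and $1$ on the two unanimous configurations. So there is a configuration with $2/5\le h\le3/5$, and we start there.

Let $\zeta=n^{-11}$. The adversary ensures that, after its move in round $t\le n^{10}$, the value of $h$ lies in $[2/5-t\zeta,\,3/5+t\zeta]$. Suppose this holds in some round, and call the interval $[a,b]$. The next configuration has independent coordinates, and its expected value of $h$ lies in $[a,b]$, because $h$ is harmonic for the free process. Since $0\le h\le1$, each of the sets
\[
\{h\ge a-\zeta\},\qquad\{h\le b+\zeta\}
\]
has probability at least $\zeta$.

Apply McDiarmid's inequality to the Hamming distance from such a set. The lower tail shows that the mean distance is at most $\sqrt{n\ln(1/\zeta)/2}$. The upper tail shows that the distance exceeds $\sqrt{2n\ln(1/\zeta)}<5\sqrt{n\ln n}$ with probability at most $\zeta$.

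So, except with probability $2\zeta$, both sets are within the adversary's reach. If the configuration lies outside one of them, the adversary follows a shortest path to that set and stops on entering it. By \eqref{lip} and $b-a\ge1/5$, it then has $h\in[a-\zeta,b+\zeta]$.

Thus, with probability $1-O(1/n)$, the adversary keeps $0.3\le h\le0.7$ for $n^{10}$ rounds. By Lemma~\ref{finish}(iii), such configurations have $|m|<\la_0$. Each of its moves changes only $o(n)$ opinions, so both opinions keep at least $n/3$ vertices throughout. \qed

\subsection{Proof of Theorem~\ref{some}}

In most of our graph, a perturbation grows at rate $3/2-\Theta(\la^2)$. In a small part, it grows at the full rate $3/2$ for $\Theta(\log n/\log(1/\la))$ rounds. The adversary acts only in this part.

\medskip\noindent
{\bf The graph.}
Put
\[
\alpha=\la/4,\qquad k=\lceil\alpha^{-2}\rceil,\qquad b=\frac k{k+1},\qquad r=\Bigl\lfloor\frac{\ln n}{10\ln k}\Bigr\rfloor .
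\]
For small $\la_0$ and large $n$, we have $4^{r+1}\le n^{0.002}$. Take disjoint layers $L_0,\dots,L_r$ with $|L_i|=k^i\lceil n^{0.8}\rceil$. They contain $O(n^{0.9})$ vertices in total. Let $W=L_{r+1}$ consist of the remaining vertices.

Let $Q$ be the chain which moves from $i\le r$ to $i+1$ with probability $b$, and to $\max\{i-1,0\}$ otherwise. A vertex of $L_i$, $i\le r$, samples by choosing $j$ from $Q(i,\cdot)$ and then a uniform vertex of $L_j$. A vertex of $W$ samples itself with probability $\alpha$, a uniform vertex of $L_r$ with probability $\beta=b|L_r|/|W|$, and a uniform vertex of $W$ otherwise. The resulting matrix $P$ is symmetric.

The block of $P$ between two consecutive layers among $L_0,\dots,L_r$ has norm $b/\sqrt k$. The block within $L_0$ has norm $1-b$. So the part of $P$ on these layers has norm at most $3/\sqrt k\le3\alpha$. The block between $L_r$ and $W$ has norm $o(1)$. Let $I_W$ and $\Pi_W$ be the identity and averaging matrices on $W$. Up to an error of norm $o(1)$, the matrix $P-\Pi$ is the direct sum of the part on the layers and $\alpha(I_W-\Pi_W)$. Hence $P$ is a $\la$-expander.

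\medskip\noindent
{\bf The quantity controlled by the adversary.}
Let $\Lambda=\frac32-\frac32\alpha^2+\alpha^3$, so that $e^{\alpha^2/2}\le3/(2\Lambda)\le1.01$. Let $\nu$ be the time at which $Q$ first reaches $r+1$, and define
\[
w_j=(1-\alpha^2)\,\E_j\bigl[(3/(2\Lambda))^{\nu}\bigr],\qquad 0\le j\le r+1,
\]
where $\E_j$ refers to the chain started at $j$. Since $1.01(b/2+2(1-b))\le1$, optional stopping gives $w_j\le2^{r+1-j}\le n^{0.001}$. From state $0$ we have $\nu\ge r+1$. Therefore
\begin{equation}\label{weights}
\Lambda w_j=\frac32\sum_{i=0}^{r+1}Q(j,i)w_i\quad(j\le r),\qquad
w_0\ge\tfrac12e^{\alpha^2(r+1)/2}=n^{\Omega(\gamma)} .
\end{equation}
Let $M_i$ and $M$ be the sums of the opinions over $L_i$ and over $W$, and let
\[
H=M+\sum_{i=0}^rw_iM_i .
\]
The adversary maintains, after each of its moves,
\begin{equation}\label{inv}
|H|\le n^{0.01},\qquad |M_i|\le4^in^{0.51}\quad(0\le i\le r).
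\end{equation}
These bounds imply $|M|\le n^{0.52}$, and so $m=o(1)$. They hold initially if every layer, and $W$, is split as evenly as possible.

\medskip\noindent
{\bf One round.}
Assume \eqref{inv} for a configuration $x$, and use primes for values after the update. On $L_0,\dots,L_r$ we have $|Px|\le n^{-0.28}$. Using $g(y)=\frac32y-\frac12y^3$ and the symmetry of $P$, we get
\begin{equation}\label{layers}
\E M_i'=\frac32\sum_{j=0}^rQ(j,i)M_j+O(n^{0.42}).
\end{equation}
For $v\in W$ we have $(Px)(v)=\alpha x(v)+z$, where
\[
z=\frac{(1-\alpha-\beta)M+bM_r}{|W|}=O(n^{-0.48}).
\]
Since $x(v)^2=1$,
\[
g(\alpha x(v)+z)=x(v)\bigl(g(\alpha)-\tfrac32\alpha z^2\bigr)+\tfrac32(1-\alpha^2)z-\tfrac12z^3 .
\]
Sum over $W$, and note that $g(\alpha)+\frac32(1-\alpha^2)(1-\alpha)=\Lambda$. This gives
\begin{equation}\label{bulk}
\E M'=\Lambda M+\tfrac32bw_{r+1}M_r+O(n^{0.42}).
\end{equation}
By \eqref{weights}, \eqref{layers} and \eqref{bulk}, we have $\E H'=\Lambda H+O(n^{0.43})$.

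The squares of the coefficients of the opinions in $H$ sum to at most $2n$. By Hoeffding's inequality, with probability at least $1-n^{-12}$,
\[
|H'|\le C\sqrt{n\ln n},\qquad
|M_i'|\le\frac32\Bigl(\frac14+\frac5{k+1}\Bigr)4^in^{0.51}+O(n^{0.46})\le\frac12\,4^in^{0.51}
\]
for all $i\le r$.

Changing one opinion in $L_0$ moves $H$ by $2w_0$, and $L_0$ contains $(1/2-o(1))|L_0|$ vertices of each opinion. So the adversary can restore $|H|\le w_0\le n^{0.01}$ with at most
\[
C\sqrt{n\ln n}/w_0+1\le n^{1/2-c\gamma}
\]
changes, by \eqref{weights}. These changes move $M_0$ by less than $n^{0.51}/2$ and leave the other $M_i$ unchanged. Thus \eqref{inv} holds again. A union bound over $n^{10}$ rounds completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{APR} J.~Augustine, G.~Pandurangan and P.~Robinson.
Fast Byzantine agreement in dynamic networks. In \emph{PODC 2013}.

\bibitem{BB} Z.~Bar-Joseph and M.~Ben-Or.
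A tight lower bound for randomized synchronous consensus. In \emph{PODC 1998}.

\bibitem{BCNPT} L.~Becchetti, A.~Clementi, E.~Natale, F.~Pasquale and L.~Trevisan.
Stabilizing consensus with many opinions. In \emph{SODA 2016}. arXiv:1508.06782.

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart.
\emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}. Oxford University Press, 2013.

\bibitem{CER} C.~Cooper, R.~Els\"asser and T.~Radzik.
The power of two choices in distributed voting. In \emph{ICALP 2014}.

\bibitem{CERRS} C.~Cooper, R.~Els\"asser, T.~Radzik, N.~Rivera and T.~Shiraga.
Fast consensus for voting on general expander graphs. In \emph{DISC 2015}.

\bibitem{DGMSS} B.~Doerr, L.~A.~Goldberg, L.~Minder, T.~Sauerwald and C.~Scheideler.
Stabilizing consensus with the power of two choices. In \emph{SPAA 2011}.

\bibitem{Fri} J.~Friedman.
A proof of Alon's second eigenvalue conjecture and related problems. \emph{Mem. Amer. Math. Soc.} 195(910), 2008.

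\bibitem{GL} M.~Ghaffari and J.~Lengler.
Nearly-tight analysis for 2-choice and 3-majority consensus dynamics. In \emph{PODC 2018}.

\bibitem{SS20} N.~Shimizu and T.~Shiraga.
Quasi-majority functional voting on expander graphs. In \emph{ICALP 2020}. arXiv:2002.07411.

\bibitem{SS25} N.~Shimizu and T.~Shiraga.
3-Majority and 2-Choices with many opinions. In \emph{PODC 2025}. arXiv:2503.02426.

\end{thebibliography}

\end{document}
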